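\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathfrak{t}}
\allowdisplaybreaks

\begin{document}

\title[]{Sharp non-asymptotic convergence bounds for the many-server queue with general service times in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
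We consider the $GI/GI/n$ queue in the Halfin--Whitt regime. The centred and scaled number of customers is known to converge to the solution of a nonlinear convolution equation driven by a Gaussian process. Error bounds for this approximation have been available for special service times, such as exponential or deterministic ones. We prove that the error in Wasserstein-1 distance is $\mc{O}(n^{-1/2})$, uniformly in time and in steady state, and that this order is exact. The service time is subject only to moment conditions, and may have atoms or a singular part. In particular, the Gaussian model predicts the mean queue length to within a bounded number of customers. The proof transfers to queues a method from the analysis of Langevin algorithms: the limiting dynamics is restarted from the state of the discrete system, the leading local error cancels in conditional mean, and the local errors are summed by contraction.
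\end{abstract}

\maketitle

\section{Introduction}
The queue with $n$ identical servers is the basic model for call centres, hospital wards and server farms. Let $\lambda$ be the arrival rate, let the mean service time be one, and let $X(t)$ be the number of customers present at time $t$. Halfin and Whitt \cite{HW} identified the regime $n\approx\lambda+\beta\sqrt\lambda$, in which utilisation is close to one and waiting times are short. For exponential service times they showed that $\hat X=(X-n)/\sqrt\lambda$ has a diffusion limit, both on bounded time intervals and in steady state. For a general service distribution $F$, Reed \cite{Reed} proved that $\hat X$ converges on bounded time intervals to the solution of
\begin{equation}\label{intro}
Z(t)=m(t)+G(t)+\int Z(t-x)^+\,F(\dee x),
\end{equation}
where $m$ is deterministic and $G$ is Gaussian. This paper determines how accurate that approximation is.

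The qualitative theory is well developed. Process limits for phase-type service times were obtained in \cite{PR}. Steady-state limits were proved in \cite{JMM} for deterministic service times and in \cite{GM} for lattice distributions with finite support. Gamarnik and Goldberg \cite{GG} proved tightness of the scaled stationary queue lengths for general $F$. Aghajani and Ramanan \cite{AR} proved convergence of the stationary laws under smoothness conditions on $F$, answering a question raised in \cite{HW}. These results give no rate.

Rates have been obtained in two situations: (a) the service times have a special form that gives a finite-dimensional Markov description; (b) the number of servers is fixed, or is infinite so that nobody waits. In case (a), the order $n^{-1/2}$ was proved in \cite{BDF} for the $M/M/n$ queue, and in \cite{Gur,BD} for the $M/Ph/n$ queue with exponential abandonment. Refined expansions for $M/D/n$ are given in \cite{JLZ}. In case (b), Braverman and Scully \cite{BS} treat several systems with general clocks, and \cite{BRZ} treats the infinite-server queue. To our knowledge, the rate for the $GI/GI/n$ queue with general $F$ has remained open, even for Poisson arrivals. The obstacle is that the state includes $n$ residual service times, and \eqref{intro} is in general not a finite-dimensional Markov process.

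Our approach comes from the analysis of a tamed Langevin algorithm by Neufeld, Ng and Zhang \cite{NNZ}. Following \cite{CMRSZ}, they cut time into blocks, restart the exact dynamics from the state of the algorithm in each block, and sum the block errors by a contraction property. They double the previously known order of convergence by a further Taylor expansion, whose leading term has zero conditional mean. We regard the queue as a discretisation of \eqref{intro} that takes one step per customer, and follow the same plan.

\medskip
\textbf{Main Contribution.} We prove that the Wasserstein-1 distance between the laws of $\hat X(t)$ and $Z(t)$ is at most $Cn^{-1/2}$ for all $t\ge0$ (Theorem \ref{thm1}). In steady state the distance is of exact order $n^{-1/2}$ (Theorem \ref{thm2}). No density or hazard rate is assumed. Two ingredients replace the Markovian tools of \cite{NNZ}. Contraction is derived from a renewal sequence that runs backwards in time and is killed when the queue is empty. Regularity is derived from the monotonicity and convexity of \eqref{intro} in its input.

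\medskip
Section \ref{s2} gives the assumptions and the main results, and compares them with earlier work. Section \ref{s3} contains examples. Section \ref{s4} states the intermediate estimates and deduces the theorems from them. The remaining proofs are in Section \ref{s5}.

We end with notation. The law of $Y$ is $\mc L(Y)$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$. For laws on $\R$, $W_1(\mu,\mu')$ is the supremum of $|\int g\,\dee\mu-\int g\,\dee\mu'|$ over $1$-Lipschitz $g$, or equivalently over bounded $1$-Lipschitz $g$. A distribution function is identified with its measure, and $(F*f)(t)=\int f(t-x)F(\dee x)$. We write $A\lesssim B$ for $A\le CB$. Constants depend only on $\beta$, on the laws of the variables $\eta$ and $S$ below, and on any exponents $p,q$ in the statement. They never depend on $n$, $\lambda$ or time.

\section{Assumptions and main results}\label{s2}
Let $(\eta_i)_{i\ge1}$ and $(S_i)_{i\ge1}$ be independent i.i.d.\ sequences, distributed as strictly positive variables $\eta$ and $S$ with mean one. Customer $i$ arrives at time $t_i$, where $t_1=0$ and $t_{i+1}=t_i+\eta_i/\lambda$, and needs service time $S_i$. There are $n$ servers, service is first-come-first-served and non-idling, and the system is empty before time $0$. Let $\tau_i$ be the time at which customer $i$ enters service. Put $\eps=\lambda^{-1/2}$ and
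\[
X(t)=\sum_i\1_{\{t_i\le t<\tau_i+S_i\}},\qquad Q(t)=\sum_i\1_{\{t_i\le t<\tau_i\}}=(X(t)-n)^+,\qquad \hat X=\eps(X-n).
\]

Let $F$ be the law of $S$, let $H(x)=\1_{\{x\ge0\}}-F(x)$, and let $\sigma^2=\operatorname{Var}\eta$. Let $B$ be a two-sided Brownian motion and $\Xi$ a Gaussian white noise with intensity $\dee u\,F(\dee x)$, independent of each other and of the queue. For an interval $J$, set
\begin{equation}\label{G}
G_J(t)=\sigma\int_JH(t-u)\,\dee B_u+\int_{J\times(0,\infty)}\big(F(t-u)-\1_{\{x\le t-u\}}\big)\,\Xi(\dee u,\dee x).
\end{equation}
This is the Gaussian process of the infinite-server queue \cite{KP}. Its covariance is $\int_Jc_u(r,r')\,\dee u$, where
\[
c_u(r,r')=\sigma^2H(r-u)H(r'-u)+b(r-u,r'-u),\qquad b(x,y)=F(x\wedge y)-F(x)F(y).
\]
The approximating process $Z$ equals $m$ on $(-\infty,0)$ and solves
\begin{equation}\label{Z}
Z=m+G_{[0,\infty)}+F*Z^+,\qquad m(t)=\eps\big(\lambda\,\E[S\wedge t^+]-n\big).
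\end{equation}
Let $U=\sum_{k\ge0}F^{*k}$ be the renewal measure of $F$. Let $\mc D$ be the set of locally bounded Borel functions on $\R$ that are nonpositive on $(-\infty,0)$.

\begin{remark}\label{wp}
Let $f$ be convex, nondecreasing and $1$-Lipschitz, with $f=0$ on $(-\infty,0]$. For $z\in\mc D$, the equation $Y=z+F*f(Y)$ has a unique solution $Y\in\mc D$. The value $Y(t)$ depends only on the restriction of $z$ to $(-\infty,t]$, and is nondecreasing and convex in $z$. Two solutions satisfy $|Y-Y'|\le U*|z-z'|$. The process $G_{[0,\infty)}$ has a continuous version, so $Z$ is well defined.
\end{remark}
\noindent\textit{Proof.} See Section \ref{s51}.

\subsection{Assumptions} Fix $\beta>0$.

\begin{assumption}\label{a1}
The variables $\eta$ and $S$ have finite moments of all orders, and $\sigma>0$.
\end{assumption}
\begin{assumption}\label{a2}
There is $\alpha>1/2$ such that $\E[S^{-\alpha}]<\infty$.
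\end{assumption}
\begin{assumption}\label{a3}
We have $\lambda\ge1$ and $\lambda+\beta\sqrt\lambda\le n\le2\lambda$.
\end{assumption}

\begin{remark}
Assumption \ref{a2} only limits the frequency of very short services. It gives $F(x)\lesssim\sqrt x$ by Markov's inequality. Assumption \ref{a3} covers the Halfin--Whitt regime and lighter loads. It gives $\eps\asymp n^{-1/2}$ and $m\le-\beta_*$, where $\beta_*:=(n-\lambda)/\sqrt\lambda\ge\beta$.
\end{remark}

\subsection{Main Results}
\begin{theorem}\label{thm1}
Under Assumptions \ref{a1}--\ref{a3} there is a constant $C$, depending only on $\beta$, $\mc L(\eta)$ and $F$, such that
\[
\sup_{t\ge0}W_1\big(\mc L(\hat X(t)),\mc L(Z(t))\big)\le C\lambda^{-1/2}.
\]
\end{theorem}

Let $X_\infty$ have as its law any weak limit point of $T^{-1}\int_0^T\mc L(X(t))\,\dee t$ as $T\to\infty$. This includes the usual steady-state law, for which see \cite[Chapter XII]{Asm}.

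\begin{theorem}\label{thm2}
Under Assumptions \ref{a1}--\ref{a3}, $\mc L(Z(t))$ converges in $W_1$ as $t\to\infty$. The limit $\mc L(Z_\infty)$ depends only on $(\beta_*,\sigma,F)$, and is the marginal law of a stationary solution of $Z=-\beta_*+G_\R+F*Z^+$. With $C$ as in Theorem \ref{thm1}, enlarged if necessary,
\[
\tfrac14-C\lambda^{-1/2}\le W_1\big(\mc L(X_\infty),\mc L(n+\sqrt\lambda\,Z_\infty)\big)\le C .
\]
In particular, $\big|\E(X_\infty-n)^+-\sqrt\lambda\,\E Z_\infty^+\big|\le C$.
\end{theorem}

\begin{remark}
We do not compute $C$, and our bound is not uniform as $\beta\to0$. The condition $\sigma>0$ is used because all smoothing in the proof comes from the arrival noise. We have not tried to minimise the number of moments required.
\end{remark}

\subsection{Comparison with Related Works}
The closest quantitative results are \cite{BDF} and \cite{BD}. They obtain the same order by Stein's method, for Poisson arrivals and exponential or phase-type service times. They use the Poisson equation of a diffusion whose dimension is the number of phases, and their constants depend on the phase-type representation. General $F$ therefore cannot be reached from them by approximation. The model of \cite{BD} also has abandonment at a positive rate. Our theorems allow renewal arrivals and general $F$, and hold at every finite time as well.

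The closest results for general $F$ are \cite{Reed} and \cite{AR}. They need fewer moments than we do, but are purely asymptotic. We take the convolution equation from \cite{Reed}. We do not use the measure-valued state descriptor of \cite{AR}, which is why $F$ need not be smooth.

From \cite{NNZ} we take the structure of the proof; their taming factor has no counterpart here. The exchange of one increment at a time is Lindeberg's method. As in \cite{Bol}, we obtain the sharp order from an inequality in which the unknown error appears on both sides. The compensation by a residual interarrival time in Lemma \ref{rep}, and the passage from customer averages to time averages in Lemma \ref{root}, are familiar devices, used for example in \cite{BS}.

\section{Examples}\label{s3}
\begin{proposition}\label{ex}
The conditions on $S$ in Assumptions \ref{a1} and \ref{a2} hold for the following laws and their finite mixtures, normalised to have mean one:
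\begin{enumerate}
\item lognormal laws, and phase-type laws without an atom at zero;
\item gamma and Weibull laws with shape parameter greater than $1/2$;
\item all laws supported on a compact subset of $(0,\infty)$.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} See Section \ref{s52}.

\medskip
Lognormal service times are the standard fit to call centre data \cite{Brown}. Class (iii) includes discrete and singular laws. For instance, if $S=1$, the stationary equation reads $Z(t)=-\beta_*+\sigma(B_t-B_{t-1})+Z(t-1)^+$. Then $Z^+$ satisfies Lindley's recursion, and Spitzer's identity and Theorem \ref{thm2} give
\[
\E(X_\infty-n)^+=\sqrt\lambda\,\sum_{k\ge1}k^{-1}\,\E(\sigma B_k-k\beta_*)^++\mc O(1).
\]

\section{Proof Overview of the Main Results}\label{s4}
Assumptions \ref{a1}--\ref{a3} are in force from now on.

\subsection{Auxiliary Processes}
The noise contributed by customer $i$ is the random function
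\[
\xi_i(r)=(1-\eta_i)H(r-t_i)+F(r-\tau_i)-\1_{\{S_i\le r-\tau_i\}} .
\]
Let $O(y)=\lambda(\min\{t_i:t_i>y\}-y)$ for $y\ge0$, and $O(y)=0$ for $y<0$. The next lemma is a form of the system equation of \cite{Reed}.

\begin{lemma}\label{rep}
We have $\hat X=\hat\zeta+F*\hat X^+$, where $\hat\zeta=m+\eps\sum_i\xi_i+\eps(O-F*O)$.
\end{lemma}
\noindent\textit{Proof.} See Section \ref{s53}, which contains the proofs of all lemmas of this section.

\medskip
Fix a smooth convex $\varphi_0$ with $\varphi_0=0$ on $(-\infty,0]$ and $\varphi_0'=1$ on $[1,\infty)$. Put $\varphi(y)=\eps\varphi_0(y/\eps)$. Then $0\le y^+-\varphi(y)\le\eps$, $0\le\varphi''\lesssim\eps^{-1}$ and $|\varphi'''|\lesssim\eps^{-2}$. Let $\Psi(z)$ denote the solution of $Y=z+F*\varphi(Y)$.

Put $\gamma_i=G_{[t_i,t_{i+1})}$, and define $\gamma_i'$ in the same way from an independent copy $(B',\Xi')$ of $(B,\Xi)$. Let $\mc G_i$ be generated by $(\eta_l,S_l)_{l\le i}$ and by both Gaussian noises restricted to $[0,t_{i+1})$. Since service is in order of arrival, both $t_i$ and $\tau_i$ are $\mc G_{i-1}$-measurable. Hence each of the three sequences in
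\[
\mc H=\{(\eps\xi_i)_i,\ (\gamma_i)_i,\ (\gamma_i')_i\}
\]
consists of martingale differences, and its $i$-th term vanishes on $(-\infty,t_i)$.

\begin{definition}
Let $z_i=m+\eps\sum_{l<i}\xi_l$, $\zeta^i=z_i+G_{[t_i,\infty)}$ and $Y^i=\Psi(\zeta^i)$. For $s\ge0$, let $I(s)=\min\{i:t_i\ge s\}$, $\zeta^{(s)}=\zeta^{I(s)}$ and $Y^{(s)}=Y^{I(s)}$. Set
\[
D=\sup_{s,t\ge0}W_1\big(\mc L(Y^{(s)}(t)),\mc L(Y^{(0)}(t))\big).
\]
\end{definition}
Thus $Y^{(s)}$ is the smoothed Gaussian model restarted from the queue at time $s$. It is the analogue of the auxiliary process in \cite[Definition 4.1]{NNZ}. For $\theta\in[0,1]^3$ we also use the intermediate inputs
\[
\tilde\zeta^i=z_i+\theta_1\eps\xi_i+\theta_2\gamma_i+\theta_3\gamma_i'+G_{[t_{i+1},\infty)},\qquad\tilde Y^i=\Psi(\tilde\zeta^i).
\]
The choice $\theta=(0,1,0)$ gives $\zeta^i$, and $\theta=(1,0,0)$ gives $\zeta^{i+1}$. For $J=[s,s+\delta)$, define
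\[
V_J(r)=\sum_{h\in\mc H}\ \max_{i\le i':\ t_i,t_{i'}\in J}\Big|\sum_{l=i}^{i'}h_l(r)\Big|,
\]
where an empty maximum is zero. Then
\begin{equation}\label{dom}
|\tilde\zeta^i-\zeta^{(s)}|\le2V_J\qquad\text{whenever }t_i\in J .
\end{equation}

\subsection{Preliminary Estimates}
Let $T_0=0,T_1,T_2,\dots$ be a random walk with step law $F$, independent of everything else. We call a random $\zeta\in\mc D$ \emph{admissible} if, for every $q\ge1$,
\begin{equation}\label{adm}
\Big\|\sum_{j=0}^k(\zeta-m)(t-T_j)\Big\|_q\lesssim(1+k)^{3/4},\qquad t\in\R,\ k\ge0 .
\end{equation}
The first estimate provides both the moment bounds and the contraction property.

\begin{lemma}\label{stab}
Let $\zeta$ be admissible and let $Y=\zeta+F*f(Y)$, where $f$ is $\varphi$ or the positive part. For all $q\ge1$ and $t\in\R$:
\begin{enumerate}
\item $\|Y(t)^+\|_q+\|Y(t)-m(t)\|_q\lesssim1$.
\item $\PP\big(Y(t-T_j)>0\text{ for }1\le j\le k\big)\lesssim(1+k)^{-q}$.
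\item If $(\zeta',Y',f')$ is another such triple, then
\[
\E|Y(t)-Y'(t)|\lesssim\sum_{k\ge0}(1+k)^{-2}\big\|(\zeta-\zeta')(t-T_k)\big\|_2+\eps .
\]
The term $\eps$ can be omitted if both $f$ and $f'$ are the positive part.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{noise}
The inputs $\hat\zeta$, $m+\eps\sum_i\xi_i$, $\zeta^{(s)}$ and $\zeta^{(s)}+2V_{[s,s+1)}$ are admissible, uniformly in $s\ge0$. The variable $\Lambda_s=1+\max\{\tau_i-t_i:t_i\in[s,s+1)\}$ satisfies $\|\Lambda_s\|_q\lesssim1$. For $\eps^2\le\delta\le1$ and all $p,q\ge1$,
\begin{equation}\label{V}
\|V_{[s,s+\delta)}(r)\|_q\lesssim\sqrt\delta\,(1+|r-s|)^{-p}.
\end{equation}
\end{lemma}

These two lemmas show that $D<\infty$ and $\|Q(y)\|_q\lesssim\eps^{-1}$.

Now fix $t\ge0$ and a smooth function $g$ with
\begin{equation}\label{g}
|g'|\le1,\qquad|g''|\lesssim\eps^{-1},\qquad|g'''|\lesssim\eps^{-2}.
\end{equation}
We describe the derivatives of $\Phi(z)=g(\Psi(z)(t))$ by trees. A \emph{shape of order $j$} is a finite rooted tree with marks $1,\dots,j$ placed at vertices $e_1,\dots,e_j$, not necessarily distinct, such that every vertex lies on a path from the root to a mark. A \emph{tree} $\tr$ is a shape together with a length $x_e>0$ for each edge $e$. The measure $\nu_j$ sums over shapes of order $j$, up to isomorphism, and gives the edges independent lengths with law $F$.

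For a vertex $v$, let $r_v$ be $t$ minus the distance from $v$ to the root. Let $d_v$ be the number of children of $v$ plus the number of marks at $v$. Then $\sum_v(d_v-1)=j-1$. Let $N$ be the number of vertices, and set
\[
\Theta=1+\sum_ex_e^{-1/2},\qquad w_\tr(Y)=g^{(d_{\rm root})}(Y(t))\prod_{v\ne\rm root}\varphi^{(d_v)}(Y(r_v)).
\]
The weight $w_\tr(Y)$ vanishes off the event $\mc S_\tr(Y)=\{Y(r_v)>0\text{ for all }v\ne\text{root}\}$.

\begin{lemma}\label{tree}
For $j\le3$, $z\in\mc D$, and locally bounded Borel $h^1,\dots,h^j$ vanishing on $(-\infty,0)$,
\[
\partial^j\Phi(z)[h^1,\dots,h^j]=\int w_\tr(\Psi(z))\prod_{l=1}^jh^l(r_{e_l})\,\nu_j(\dee\tr).
\]
\end{lemma}

The weights can be as large as $\eps^{1-j}$, but their Gaussian averages are much smaller. Put
\[
\ell_s(r)=\eps+\sqrt{1\wedge(r-s)}\quad(r\ge s),\qquad\chi(y)=(1+|y|)^{-2}.
\]

\begin{lemma}\label{gauss}
Let $z\in\mc D$, $0\le s\le t$ and $\eta\ge0$ be deterministic. Put $s'=s+\eps^2\eta$ and $Y=\Psi(z+G_{[s',\infty)})$, and let $L\ge1+t-s$. Let $\tr$ be a tree with all $r_v\ge s$. Write $\mc S=\mc S_\tr(Y)$ and $\ell_v=\ell_s(r_v)$.
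\begin{enumerate}
\item If $\tr$ has order two and $d_v=2$, then $|\E w_\tr(Y)|\lesssim(1+\eta)\,\ell_v^{-1}\,\PP(\mc S)^{1/4}$.
\item If $\tr$ has order three and $N\ge2$, then
\[
|\E w_\tr(Y)|\lesssim(1+\eta)\,\PP(\mc S)^{1/4}\sum_v\Big[NL\Theta\,\ell_v^{-1}+\ell_v^{-2}\big(\E\chi(Y(r_v)/\ell_v)\big)^{1/4}\Big].
\]
\item If $\delta=1\wedge(t-s')>0$ and $f$ is smooth with $f',f'',f'''$ bounded, then
\[
|\E f'''(Y(t))|\lesssim\min\big\{\delta^{-1}\|f'\|_\infty,\ \delta^{-3/2}\|f\|_\infty+\delta^{-1/2}\|f'\|_\infty\big\}.
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of the main theorems}
We pass from $Y^{(0)}$ to $Y^{(s)}$ one customer at a time. The first-order terms have zero conditional mean. The second-order terms cancel up to the covariance mismatch
\[
\Delta_i(r,r')=\eps^2\big[b(r-\tau_i,r'-\tau_i)-b(r-t_i,r'-t_i)\big]-\int_{t_i}^{t_{i+1}}(c_u-c_{t_i})(r,r')\,\dee u ,
\]
whose first part is caused by waiting. For $s\ge0$, $\theta\in[0,1]^3$ and $h^1,h^2,h^3\in\mc H$, define
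\begin{align*}
\mc A&=\E\sum_{t_i<s}\int\E[w_\tr(Y^i)\mid\mc G_{i-1}]\,\Delta_i(r_{e_1},r_{e_2})\,\nu_2(\dee\tr),\\
\mc R&=\E\sum_{t_i<s}\int\E[w_\tr(\tilde Y^i)\mid\mc G_i]\,\prod_{l=1}^3h^l_i(r_{e_l})\,\nu_3(\dee\tr).
\end{align*}

\begin{lemma}\label{split}
We have $|\E g(Y^{(s)}(t))-\E g(Y^{(0)}(t))|\le\frac12|\mc A|+4\sup_{\theta,h^1,h^2,h^3}|\mc R|$.
\end{lemma}

Customers arriving after $t$ contribute nothing. We split the others into blocks of unit length:
\[
\mc A=\sum_{0\le j\le t}\mc A_j,\qquad\mc R=\mc R_\circ+\sum_{0\le j\le t}\mc R_j .
\]
Here $\mc R_\circ$ is the contribution of the tree with one vertex, and $\mc A_j$, $\mc R_j$ collect the remaining terms with $t_i\in[j,j+1)$.

\begin{lemma}\label{block}
We have $|\mc A_j|+|\mc R_j|\lesssim(1+t-j)^{-2}\,\eps\log(e+D/\eps)$.
\end{lemma}

\begin{lemma}\label{root}
We have $|\mc R_\circ|\lesssim\eps\log(e+D/\eps)$.
\end{lemma}

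\begin{proof}[Proof of Theorem \ref{thm1}]
Convolving a $1$-Lipschitz function with the $\mc N(0,\eps^2)$ density changes it by at most $\eps$, and gives a function satisfying \eqref{g}. Lemmas \ref{split}--\ref{root} hold uniformly in $s$, $t$ and $g$, so
\[
D/\eps\le C\log(e+D/\eps).
\]
Since $D$ is finite, this forces $D\lesssim\eps$. For $s>t$ we have $Y^{(s)}(t)=\Psi(m+\eps\sum_i\xi_i)(t)$. Lemmas \ref{rep}, \ref{stab}(iii) and \ref{noise}, together with the overshoot bound $\sup_y\|O(y)\|_2\lesssim1$, give
\[
\E|\hat X(t)-Y^{(s)}(t)|+\E|Z(t)-Y^{(0)}(t)|\lesssim\eps .
\]
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Z^T$ solve \eqref{Z} started at time $-T$, with input $m(\cdot+T)+G_{[-T,\infty)}$. Then $Z^T(0)$ has the law of $Z(T)$. For fixed $n$ and $\lambda$ these inputs are bounded in $L^2$, and at each time they converge in $L^2$ to $-\beta_*+G_\R$. The proof of Lemma \ref{stab}(iii) uses only part (ii), which is invariant under time shifts, so it applies to $Z^T$ and $Z^{T'}$. By dominated convergence, $Z^T(r)$ is Cauchy in $L^1$ as $T\to\infty$. The limit is stationary and, by Lemma \ref{stab}(i), solves the stated equation almost surely at each time. The same comparison shows that two pairs $(n,\lambda)$ with the same $\beta_*$ have the same limit.

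For the upper bound, apply Theorem \ref{thm1} to a bounded $1$-Lipschitz function, average over $t\in[0,T]$, and pass to the limit.

For the lower bound, put $f(y)=\operatorname{dist}(y/\eps,\mathbb Z)-\frac14$. It has a primitive bounded by $\eps$. Lemma \ref{ibp} below gives $|\E f(Z(t))|\lesssim\eps$ for $t\ge1$, and hence $|\E f(Z_\infty)|\lesssim\eps$. The function $\operatorname{dist}(\cdot,\mathbb Z)$ is $1$-Lipschitz and vanishes at $X_\infty$, which proves the claim.
\end{proof}

\section{Proof of Auxiliary Results}\label{s5}
\subsection{Proof of Remarks in Section 2}\label{s51}
\begin{proof}[Proof of Remark \ref{wp}]
A solution in $\mc D$ equals $z$ on $(-\infty,0)$. On $[0,t]$, the map $Y\mapsto z+F*f(Y)$ contracts the norm $\sup_re^{-r}|Y(r)|$ by the factor $\E e^{-S}<1$. Its iterates starting from $z$ are causal, nondecreasing and convex in $z$, and so is their limit. Iterating $|Y-Y'|\le|z-z'|+F*|Y-Y'|$ gives the Lipschitz bound.

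In \eqref{G} with $J=[0,\infty)$, the terms containing $H$ or $F$ are $F$-averages of increments of Brownian motions. The remaining term is $-\Xi(\{u\ge0,\ u+x\le t\})$, which is a Brownian motion run with a continuous clock. All three are continuous.
\end{proof}

\subsection{Proof of Auxiliary Results in Section 3}\label{s52}
\begin{proof}[Proof of Proposition \ref{ex}]
Each law has all positive moments and satisfies $F(x)\le Cx^a$ near zero for some $a>1/2$. Hence $\E S^{-\alpha}<\infty$ for $\alpha<a$. Scaling and finite mixing preserve these properties.
\end{proof}

\subsection{Proof of Auxiliary Results in Section 4}\label{s53}
We use the following standard facts from renewal theory. First, $\sup_yU([y,y+1])<\infty$. Second, the number of arrivals in an interval of length $\delta$ has $L^q$ norm $\lesssim1+\lambda\delta$. Third, the variable $\eta_i$ of the interarrival interval that covers a given time $y$ has all moments bounded uniformly in $y$, and therefore so has $O(y)$.

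We also use a consequence of Burkholder's form of Rosenthal's inequality \cite[Theorem 21.1]{Burk}. If $q\ge2$ and $(M_i)$ are martingale differences whose conditional $L^q$ norms are at most predictable variables $b_i$, then
\begin{equation}\label{ros}
\Big\|\sup_k\Big|\sum_{i\le k}M_i\Big|\Big\|_q\lesssim\Big\|\Big(\sum_ib_i^2\Big)^{1/2}\Big\|_q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{rep}]
For each $i$,
\[
\1_{\{t_i\le t<\tau_i+S_i\}}=\xi_i(t)+\eta_iH(t-t_i)+\big[F(t-t_i)-F(t-\tau_i)\big].
\]
The bracket equals $\int\1_{\{t_i\le t-x<\tau_i\}}F(\dee x)$, so the brackets sum to $F*Q(t)$. Moreover, $H(t-t_i)=\int\1_{\{t-x<t_i\le t\}}F(\dee x)$ and $\sum_{t_i\le y}\eta_i=\lambda y^++O(y)$. The middle terms therefore sum to $\lambda\E[S\wedge t^+]+O(t)-F*O(t)$. Subtract $n$ and multiply by $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Write $\E^T$ for expectation over the walk alone, and put $r_j=t-T_j$.

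(i) Since $f(y)\le y^+$, induction along the iteration in Remark \ref{wp} gives
\[
Y(t)\le\E^T\sup_{k\ge0}\sum_{j=0}^k\zeta(r_j).
\]
Let $\Sigma_k$ be the sum in \eqref{adm}. Using $m\le-\beta$, we obtain for $q'=4q+8$
\[
\E(Y(t)^+)^q\le\sum_k\E\big[((\Sigma_k-\beta(1+k))^+)^q\big]\le\sum_k\frac{\E|\Sigma_k|^{q'}}{(\beta(1+k))^{q'-q}}\lesssim1 .
\]
The bound on $Y-m$ follows from the equation and \eqref{adm} with $k=0$.

(ii) Let $y_j=f(Y(r_j))$ and $\bar y_{j+1}=(F*f(Y))(r_j)$. Then $\bar y_{j+1}$ is the conditional mean of $y_{j+1}$ given $Y,T_1,\dots,T_j$. If $Y(r_j)>0$, then $y_j\le Y(r_j)=\zeta(r_j)+\bar y_{j+1}$. On the event in (ii), summation gives
\[
\beta k\le(\Sigma_k-\Sigma_0)+\sum_{j=1}^k(\bar y_{j+1}-y_{j+1})+y_{k+1}.
\]
The middle sum is a martingale whose increments are bounded in every $L^q$, by (i). The right side therefore has $L^q$ norm $\lesssim(1+k)^{3/4}$ for every $q$. Markov's inequality gives (ii).

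(iii) A solution for $\varphi$ solves the equation for the positive part with an input changed by at most $\eps$. So it suffices to treat the positive part, assuming only (ii) for $Y$ and $Y'$. Iterating the inequality $Y^+-Y'^+\le\1_{\{Y>0\}}(Y-Y')^+$ gives
\[
(Y-Y')^+(t)\le\sum_{k\ge0}\E^T\big[\1_{\{Y(r_1)>0,\dots,Y(r_k)>0\}}|\zeta-\zeta'|(r_k)\big].
\]
The remainder in the iteration tends to zero because $Y,Y'$ are locally bounded and $Y\le0$ on a left half-line. Apply the Cauchy--Schwarz inequality and (ii), and then exchange $Y$ and $Y'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{noise}]
The function $H$ decays faster than any power. Also $\E|F(x)-\1_{\{S\le x\}}|^q\le2H(x)$ and $c_u(r,r)\lesssim H(r-u)$. Hence, for $h\in\mc H$,
\begin{equation}\label{cond}
\E\big[|h_i(r)|^q\mid\mc G_{i-1}\big]^{1/q}\lesssim\eps\big[(1+|r-t_i|)^{-p}+(1+|r-\tau_i|)^{-p}\big].
\end{equation}

The number of $\tau_i$ in an interval $[y,y+1]$ has $L^q$ norm $\lesssim\lambda$. Indeed, the customers concerned have consecutive indices, starting from a predictable index. The sum of their $S_i\wedge1$ is at most $2n$, because this work is done during $[y,y+2]$. Their number is thus at most the first passage time above $2n\le4\lambda$ of a random walk with steps distributed as $S\wedge1$.

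Fix points $r_0,\dots,r_k$, at most $M$ of which lie in any unit interval, and put $\rho(y)=\sum_j(1+|r_j-y|)^{-2}$. Then $\sum_{l\in\mathbb Z}\sup_{[l,l+1]}\rho^2\lesssim M(1+k)$. For $\zeta=\zeta^{(s)}$ or $\zeta=m+\eps\sum_i\xi_i$, the function $\zeta-m$ is a sum whose $i$-th term is $\eps\xi_i$ or $\gamma_i$, chosen predictably. By \eqref{ros}, \eqref{cond} and the bounds on the counts,
\[
\Big\|\sum_j(\zeta-m)(r_j)\Big\|_q\lesssim\Big\|\eps^2\sum_i\big(\rho(t_i)^2+\rho(\tau_i)^2\big)\Big\|_{q/2}^{1/2}\lesssim\sqrt{M(1+k)}.
\]
For $r_j=t-T_j$ we may take $M=\max_{j\le k}\#\{l\ge j:T_l\le T_j+1\}$. This is a maximum of $1+k$ variables with bounded moments, so $\|M\|_q\lesssim(1+k)^{1/2}$. This proves \eqref{adm} for these inputs. The sum $\sum_{j\le k}(O-F*O)(t-T_j)$ is a martingale plus two boundary terms, as in the proof of Lemma \ref{stab}(ii). Its $L^q$ norm is $\lesssim(1+k)^{1/2}$, so $\hat\zeta$ is admissible too.

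If $\Lambda_s>2+y$, then $\hat X>0$ throughout $[s+1,s+1+y]$. We have $\PP(T_{\lfloor y/2\rfloor}\le y)\ge\frac12$. Lemma \ref{stab}(ii), applied to $\hat X$ at time $s+1+y$, therefore gives $\PP(\Lambda_s>2+y)\lesssim(1+y)^{-q}$ for every $q$.

For $t_i\in[s,s+1)$, the right side of \eqref{cond} is $\lesssim\eps\Lambda_s^p(1+|r-s|)^{-p}$. So \eqref{ros} and H\"older's inequality give \eqref{V}. Finally, \eqref{V} gives $\|\sum_jV_{[s,s+1)}(r_j)\|_q\lesssim M$ for fixed points $r_j$, which proves the last admissibility claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
By the implicit function theorem in the norm of Section \ref{s51}, $\Psi$ is smooth on the bounded Borel functions on $[0,t]$. Its first derivative solves $v=h+F*(\varphi'(Y)v)$. It is therefore given by
\begin{equation}\label{K}
\mc K_Yh(r)=\sum_{k\ge0}\E^T\Big[h(r-T_k)\prod_{j=1}^k\varphi'(Y(r-T_j))\Big].
\end{equation}
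For a set $A$ of at least two directions, the chain rule gives
\begin{equation}\label{K2}
\partial_AY=\mc K_Y\Big(F*\sum_{\mc P}\varphi^{(|\mc P|)}(Y)\prod_{A'\in\mc P}\partial_{A'}Y\Big),
\end{equation}
where $\mc P$ runs over the partitions of $A$ into at least two blocks. Apply the chain rule to $g(Y(t))$ and substitute \eqref{K} and \eqref{K2}. Each convolution with $F$ produces an edge, and each evaluation of an $h^l$ produces a mark. Every shape arises exactly once. The series converge absolutely because $U([0,t])<\infty$.
\end{proof}

To prove Lemma \ref{gauss} we vary one increment of $B$. Let $Y$ be a solution as in Remark \ref{wp} with input $z+G_{[s',\infty)}$. A \emph{window at $r$} is an interval $(r-\delta,r]\subset[s',\infty)$ with $0<\delta\le1$. Its variable is $a=\delta^{-1/2}(B_r-B_{r-\delta})$. The input can be written as $ak$ plus a function independent of $a$, where
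\[
k(y)=\sigma\delta^{-1/2}\int_{r-\delta}^rH(y-u)\,\dee u .
\]
We have $0\le k\le\sigma\sqrt\delta$, and $k=0$ on $(-\infty,r-\delta]$. Also
\[
k(r)=\sigma\delta^{-1/2}\E[S\wedge\delta]\ge\sigma\sqrt\delta\max\{1-F(\delta),\E[S\wedge1]\}.
\]
A dot denotes the derivative in $a$. By Remark \ref{wp}, $Y$ is convex in $a$ and $k\le\dot Y\le U*k$. Since $U([0,\delta])\le1+F(\delta)U([0,1])$, it follows that
\begin{equation}\label{dot}
\dot Y(r)\asymp\sqrt\delta,\qquad|\dot Y(r)-\sigma\sqrt\delta|\lesssim\delta,\qquad 0\le\dot Y(y)\lesssim\big(1+(y-r)^+\big)\sqrt\delta .
\end{equation}
A \emph{monotone weight} is the product of a nondecreasing and a nonincreasing $[0,1]$-valued functional of the path $Y$.

\begin{lemma}\label{ibp}
Consider a window at $r$ of length $\delta$, and let $\E_a$ denote expectation over its variable alone. Let $\omega$ be a monotone weight, let $\mc S$ be an event that is increasing in $Y$, and let $\psi\in C^1$ be bounded with bounded derivative. For $j\in\{0,1\}$,
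\[
\big|\E_a[a^j\psi'(Y(r))\,\omega\1_{\mc S}]\big|\lesssim\delta^{-1/2}\|\psi\|_\infty\,\E_a[(1+a^2)\1_{\mc S}].
\]
\end{lemma}
\begin{proof}
As a set of values of $a$, the event $\mc S$ is a half-line with left endpoint $a_0\in[-\infty,\infty]$. Let $\phi$ be the standard normal density. The expectation equals $\int_{a_0}^\infty\varrho\ \partial_a\psi(Y(r))\,\dee a$, where $\varrho=a^j\phi(a)\,\omega/\dot Y(r)$. Since $\dot Y(r)$ is monotone in $a$, both the supremum and the total variation of $\omega/\dot Y(r)$ are $\lesssim\delta^{-1/2}$. So the supremum and total variation of $\varrho$ on $(a_0,\infty)$ are $\lesssim\delta^{-1/2}\int_{a_0}^\infty|(a^j\phi)'|\,\dee a$. Integrate by parts.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Put $\delta(r)=1\wedge(r-s')^+$. For $r\ge s$,
\begin{equation}\label{ell}
\min\{\eps^{-1},\delta(r)^{-1/2}\}\lesssim(1+\eta)^{1/2}\,\ell_s(r)^{-1}.
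\end{equation}
Whenever the root factor is $g'(Y(t))$ in the expressions estimated below, we take absolute values and bound it by one. This is harmless because $\varphi'$ and $\varphi''$ are nonnegative.

\textit{Step 1: one second derivative.} Let $d_v=2$. Let $\psi=g'$ if $v$ is the root, and $\psi=\varphi'$ otherwise. The product of the factors $\varphi'$ in $w_\tr$ is a monotone weight. Use either the bound $|\psi'|\lesssim\eps^{-1}$, or Lemma \ref{ibp} with the window at $r_v$ of length $\delta(r_v)$. Then \eqref{ell} and the Cauchy--Schwarz inequality give (i).

\textit{Step 2: two second derivatives.} Let $s\le r'<r$, let $\psi\in\{g',\varphi'\}$, and let $\omega$ be a monotone weight. We claim that
\begin{equation}\label{pair}
\big|\E[\psi'(Y(r))\varphi''(Y(r'))\,\omega\1_{\mc S}]\big|\lesssim(1+\eta)\big(1+(r-r')^{-1/2}\big)\,\ell_s(r')^{-1}\,\PP(\mc S)^{1/2}.
\end{equation}
First apply Lemma \ref{ibp} with the window at $r$ of length $\delta(r)\wedge(r-r')$. Its variable $a$ does not affect $Y(r')$. If $r'\ge s'$, this costs a factor $1+(r-r')^{-1/2}$. If $r'<s'$, use the better of this bound and $|\psi'|\lesssim\eps^{-1}$, taking $a=0$ in the latter case. By \eqref{ell}, the cost is then at most $(1+\eta)^{1/2}$ times as large. It remains to bound $\E[(1+a^2)\varphi''(Y(r'))\1_{\mc S}]$. This is done as in Step 1, with a window at $r'$, which is disjoint from the first window. This proves \eqref{pair}.

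If a tree of order three has two vertices with $d_v=2$, one is an ancestor of the other. Their times differ by at least the length of an edge. So \eqref{pair} proves (ii) for such trees.

\textit{Step 3: a third derivative.} Otherwise one vertex $v$ has $d_v=3$, and every other vertex is an ancestor or a descendant of $v$. Put $r=r_v$ and $\delta=\delta(r)$. Write $w_\tr=\psi''(Y(r))\,\omega_0$, where $\psi\in\{g',\varphi'\}$ and $\omega_0$ is a product of first derivatives. If $v$ is the root, then $\ell_v^{-1}\le\Theta$, because $\tr$ has an edge of length at most $t-s$.

Suppose that $\delta\le\eps^2$. Then (ii) follows from \eqref{ell} and the bounds $|g'''|\lesssim\eps^{-2}$ and $|\varphi'''(y)|\lesssim\eps^{-2}\chi(y/\ell_v)$.

Suppose that $\delta>\eps^2$, and take the window at $r$ of length $\delta/2$. Gaussian integration by parts gives
\begin{equation}\label{three}
\E w_\tr=\E\Big[\psi'(Y(r))\Big(\frac{a\,\omega_0}{\dot Y(r)}-\frac{\dot\omega_0}{\dot Y(r)}+\frac{\omega_0\,\ddot Y(r)}{\dot Y(r)^2}\Big)\Big].
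\end{equation}
All three terms vanish off $\mc S$. By \eqref{K}, $\dot Y=\mc K_Yk$ is a nondecreasing functional of $Y$.

The second term of \eqref{three} is a sum over the vertices $v'\ne v$. Each summand has second derivatives at $v$ and $v'$, and the factor $\dot Y(r_{v'})/\dot Y(r)$. By \eqref{dot}, this factor is $CL$ times a monotone weight. So \eqref{pair} bounds the second term by $C(1+\eta)NL\Theta\,\PP(\mc S)^{1/2}\max_{v'}\ell_{v'}^{-1}$.

For the third term, \eqref{K2} gives
\[
\ddot Y(r)=\sum_{k\ge1}\E^T\Big[\varphi''(Y(r-T_k))\,\dot Y(r-T_k)^2\prod_{1\le j<k}\varphi'(Y(r-T_j))\Big].
\]
Only $T_k<\delta/2$ contributes. In that range $\ell_s(r-T_k)\gtrsim\ell_v$, and $\dot Y(r-T_k)^2/\dot Y(r)^2$ is a bounded multiple of a monotone weight. Moreover,
\[
\sum_{k\ge1}\E\big[T_k^{-1/2}\1_{\{T_k\le1\}}\big]\le\E[S^{-1/2}]\,U([0,1])<\infty .
\]
So \eqref{pair} bounds the third term by $C(1+\eta)\ell_v^{-1}\PP(\mc S)^{1/2}$.

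Now consider the first term. If $v$ is the root, Lemma \ref{ibp} bounds it by $C\delta^{-1}\PP(\mc S)^{1/2}$, and $\delta^{-1}\lesssim(1+\eta)\Theta\ell_v^{-1}$. If $v$ is not the root, we use $\int\varphi''(Y(r))\,\dee a\lesssim\delta^{-1/2}$. The $\E_a$-expectation of the term is then at most $C\delta^{-1}\sup|a_*|\phi(a_*)$. The supremum is over the values $a_*$ at which $\mc S$ holds and $Y(r)\in[0,\eps]$. For $a\in[a_*,a_*+1]$, the event $\mc S$ still holds, $0\le Y(r)\lesssim\ell_v$, and $|a_*|\phi(a_*)\le e^{2|a|}\phi(a)$. Hence the first term is at most
\[
C\delta^{-1}\,\E\big[e^{2|a|}\chi(Y(r)/\ell_v)\1_{\mc S}\big].
\]
H\"older's inequality and \eqref{ell} complete the proof of (ii).

\textit{Step 4: proof of (iii).} Use \eqref{three} with $r=t$, $\psi=f'$ and $\omega_0=1$. In the third term, $r'=t-T_k$ satisfies $\delta(r')\ge\delta/2$. Both applications of Lemma \ref{ibp} in Step 2 are therefore available, and no bound on $f''$ is needed. This gives
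\[
\E f'''(Y(t))=\E\big[f''(Y(t))\,a/\dot Y(t)\big]+\mc O(\delta^{-1/2}\|f'\|_\infty).
\]
Lemma \ref{ibp} yields the first bound. For the second, put $\kappa=\sigma\sqrt{\delta/2}$. By \eqref{dot}, $1/\dot Y(t)-\dot Y(t)/\kappa^2$ is bounded by a constant, and it is monotone. By Lemma \ref{ibp}, replacing $1/\dot Y(t)$ by $\dot Y(t)/\kappa^2$ costs $\mc O(\delta^{-1/2}\|f'\|_\infty)$. Integration by parts then gives $\kappa^{-2}\E[f'(Y(t))(a^2-1)]$. Inserting the factor $\dot Y(t)/\kappa=1+\mc O(\sqrt\delta)$ has the same cost. A last integration by parts gives $\kappa^{-3}\E[f(Y(t))(a^3-3a)]$, which is $\mc O(\delta^{-3/2}\|f\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Put $u(y,z)=\E\,\Phi(z+G_{[y,\infty)})$. The difference to be estimated equals
\[
\E\sum_{t_i<s}\big[u(t_{i+1},z_{i+1})-u(t_i,z_i)\big].
\]
Condition on $\mc G_{i-1}$, $\eta_i$ and $S_i$, and write $\bar u=u(t_{i+1},z_i+\cdot)$. The functions $\gamma_i$ and $\gamma_i'$ are now independent, centred and identically distributed. The mean of $\bar u(\gamma_i'+h)$ is $u(t_i,z_i+h)$. So the $i$-th summand is the conditional mean of
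\[
\big[\bar u(\gamma_i'+\eps\xi_i)-\bar u(\gamma_i')\big]-\big[\bar u(\eps\xi_i+\gamma_i)-\bar u(\eps\xi_i)\big].
\]
Expand both brackets to second order with integral remainder. In the second bracket, also write
\[
\partial^2\bar u(\eps\xi_i)=\partial^2\bar u(\gamma_i')+\int_0^1\partial^3\bar u\big(x\eps\xi_i+(1-x)\gamma_i'\big)[\eps\xi_i-\gamma_i',\cdot,\cdot]\,\dee x .
\]
This produces four third-order terms. By Lemma \ref{tree}, after summation over $i$ each is an integral over $[0,1]$ of expressions of the form $\mc R$, with a weight bounded by one. The other terms have conditional mean
\[
\eps\,\partial u(t_i,z_i)[\xi_i]+\tfrac12\eps^2\partial^2u(t_i,z_i)[\xi_i,\xi_i]-\tfrac12\E\big[\partial^2u(t_i,z_i)[\gamma_i,\gamma_i]\bigm|\mc G_{i-1},\eta_i\big].
\]
The derivatives of $u$ here are $\mc G_{i-1}$-measurable, and they act by integration against finite measures. So the first term has mean zero. Given $\mc G_{i-1}$, the covariance of $\xi_i$ is
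\[
c_{t_i}(r,r')+b(r-\tau_i,r'-\tau_i)-b(r-t_i,r'-t_i).
\]
Given $\eta_i$ as well, the covariance of $\gamma_i$ is $\int_{t_i}^{t_{i+1}}c_u\,\dee u$. Since $\E[t_{i+1}-t_i\mid\mc G_{i-1}]=\eps^2$, the second-order terms sum to $\frac12\mc A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Put $L=1+t-j$. Customer $i$ contributes only through trees with all $r_v\ge t_i$. We may therefore restrict attention to the set $\mc T$ of trees with all $r_v\ge j$.

\textit{Step 1: domination.} Let $Y^*=\Psi(\zeta^{(j)}+2V_{[j,j+1)})$. By \eqref{dom}, $Y^i\le Y^*$ and $\tilde Y^i\le Y^*$ for every customer of the block. Put
\[
P_\tr=\PP(\mc S_\tr(Y^*)),\qquad P_\tr^*=\sup_i\PP(\mc S_\tr(Y^*)\mid\mc G_i).
\]
In each conditional application of Lemma \ref{gauss} we may replace $\PP(\mc S)$ by $P_\tr^*$. Doob's inequality gives $\|(P_\tr^*)^{1/4}\|_2\lesssim P_\tr^{1/8}$.

\textit{Step 2: the sum over trees.} We claim that, for $p$ large enough, for $\nu\in\{\nu_2,\nu_3\}$ and for each mark $l$,
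\begin{equation}\label{sumtree}
\int_{\mc T}N^2L\,\Theta\,P_\tr^{1/8}(1+r_{e_l}-j)^{-p}\,\nu(\dee\tr)\lesssim L^{-2}.
\end{equation}
Fix a shape with $N$ vertices in which $e_l$ has depth $k$. Let $A$ be the mean over the edge lengths of $\1_{\mc T}P_\tr^{1/8}(1+r_{e_l}-j)^{-p}$, a quantity with values in $[0,1]$. If $k\ge L/8$, then $A\lesssim L^{-p}$ by Jensen's inequality and Lemma \ref{stab}(ii) for $Y^*$. If $k<L/8$, then $1+r_{e_l}-j$ has the law of $L-T_k$, and $\PP(T_k>L/2)\lesssim L^{-p}$. So again $A\lesssim L^{-p}$.

Some path from the root has at least $(N-1)/3$ edges, so Chernoff's bound also gives $A\le e^{L-c(N-1)}$ for some $c>0$. By Assumption \ref{a2}, $\|\Theta\|_{2\alpha}\lesssim N$. There are $\lesssim N^4$ shapes with $N$ vertices. By H\"older's inequality, the integral in \eqref{sumtree} is at most
\[
CL\sum_NN^7\min\{L^{-p},e^{L-c(N-1)}\}^{1-1/(2\alpha)}.
\]
This is $\lesssim L^{-2}$ for large $p$.

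\textit{Step 3: the term $\mc A_j$.} Let $\bar F$ be the sum of the measure $F$ and the unit mass at zero. From the formulas for $b$ and $c_u$,
\[
|\Delta_i(r_1,r_2)|\lesssim\eps^2\sum_{l=1,2}\Big[\int\1_{\{t_i\le r_l-x<\tau_i\}}F(\dee x)+\eta_i\int\1_{\{t_i\le r_l-x<t_{i+1}\}}\bar F(\dee x)\Big].
\]
Apply Lemma \ref{gauss}(i) given $\mc G_{i-1}$, with $s=t_i$ and $\eta=0$. The vertex $v$ with $d_v=2$ satisfies $r_v\ge r_{e_l}$. So $\ell_v^{-1}\le1+x^{-1/2}$ in the first integral. In the second we use $\ell_v^{-1}\le\eps^{-1}$. Summing over the block, and writing $y=r_{e_l}-x$, we have
\[
\Big\|\sum_i\1_{\{t_i\le y<\tau_i\}}\Big\|_2\lesssim\frac{\eps^{-1}}{(1+|y-j|)^{p}},\qquad\Big\|\sum_i\eta_i\1_{\{t_i\le y<t_{i+1}\}}\Big\|_2\lesssim\frac1{(1+|y-j|)^{p}}.
\]
Indeed, both sums vanish for $y<j$. The first is at most $Q(y)\1_{\{\Lambda_j\ge y-j\}}$. The second has at most one nonzero term, and for that term $\eta_i\ge y-j-1$. Integration against $(1+x^{-1/2})F(\dee x)$ or $\bar F(\dee x)$ preserves the decay. By the Cauchy--Schwarz inequality, the tree $\tr$ thus contributes at most $C\eps P_\tr^{1/8}\sum_l(1+r_{e_l}-j)^{-p}$. Now apply \eqref{sumtree}.

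\textit{Step 4: the term $\mc R_j$.} Apply Lemma \ref{gauss}(ii) given $\mc G_i$, with $s=t_i$ and $\eta=\eta_i$. Divide the block into $\lfloor\lambda\rfloor$ equal half-open \emph{cells}, whose length lies between $\eps^2$ and $2\eps^2$. Fix a vertex with time $r=r_v$ and a cell $J$ with left endpoint $y\le r$, and put $\ell=\ell_y(r)$. For $t_i\in J$ with $t_i\le r$, we have $\ell/3\le\ell_{t_i}(r)\le\ell$ and $|h^l_i|\le V_J$. The sum $\sum_{t_i\in J}(1+\eta_i)$ has bounded moments. By \eqref{dom} and Remark \ref{wp},
\[
\chi\big(\tilde Y^i(r)/\ell_{t_i}(r)\big)\le\chi^*:=1\wedge\Big[\chi(Y^{(y)}(r)/\ell)+4\ell^{-1}(U*V_J)(r)\Big].
\]
We bound $\E\chi^*$ using \eqref{V}, the definition of $D$, and Lemma \ref{ibp} for $Y^{(0)}(r)$ with $\psi'=\chi(\cdot/\ell)$. This gives
\[
\E\chi^*\lesssim\Upsilon(\ell):=1\wedge\Big[\frac{D+\eps}\ell+\frac\ell{\sqrt{1\wedge r}}\Big].
\]
By Doob's inequality, $\sup_i\E[\chi^*\mid\mc G_i]^{1/4}$ has $L^8$ norm $\lesssim\Upsilon(\ell)^{1/8}$. By H\"older's inequality and \eqref{V}, the pair $(v,J)$ contributes at most
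\[
C\eps^3P_\tr^{1/8}(1+r_{e_1}-j)^{-p}\big[NL\Theta\,\ell^{-1}+\ell^{-2}\Upsilon(\ell)^{1/8}\big].
\]
The values of $\ell$ lie in $[\eps,\eps+\sqrt{1\wedge r}]$, and a dyadic range of $\ell$ contains $\lesssim\ell^2/\eps^2$ cells. The sum of $\Upsilon(\ell)^{1/8}$ over these dyadic ranges is $\lesssim\log(e+D/\eps)$. Summing over cells and vertices, the tree $\tr$ contributes at most $C\eps\log(e+D/\eps)$ times the integrand of \eqref{sumtree}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{root}]
Put $\Pi_i=h^1_i(t)h^2_i(t)h^3_i(t)$, so that $\mc R_\circ=\E\sum_{t_i<s}g'''(\tilde Y^i(t))\,\Pi_i$. By Lemma \ref{gauss}(iii), \eqref{g} and \eqref{ell},
\[
\big|\E[g'''(\tilde Y^i(t))\mid\mc G_i]\big|\lesssim(1+\eta_i)\,\ell_{t_i}(t)^{-2}.
\]
Sum this bound over cells, using \eqref{V}. The customers with $t-t_i>1$ contribute $\mc O(\eps)$, and so do those with $t-t_i\le2\eps^2$. The same holds for those arriving in any one of the intervals
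\[
J_\delta=[t-2\delta,t-\delta)\cap[0,s),\qquad\delta=2^{-k}\ge\eps^2,\quad k\ge1 .
\]
There are $\lesssim\log(e+D/\eps)$ such intervals with $\sqrt\delta\le D+\eps$. Consider any other nonempty $J_\delta=[s_1,s_2)$. Then $\delta<t$, and
\[
\vartheta:=\big((D+\eps)/\sqrt\delta\big)^{1/4}<1 .
\]
It suffices to show that $J_\delta$ contributes at most
\begin{equation}\label{goal}
C\eps\big(\vartheta+\delta^{1/6}+\delta/(1\wedge t)\big),
\end{equation}
because these bounds sum to $\mc O(\eps)$. The mean number of arrivals in $J_\delta$ is $\lesssim\delta/\eps^2$. An error per customer whose conditional mean given $\mc G_{i-1}$ is $\mc O(\eps^3\delta^{-1}(\vartheta+\delta^{1/6}))$ is therefore acceptable.

Let $g_1$ be the convolution of $g$ with the $\mc N(0,\vartheta^2\delta)$ density, and let $g_2=g-g_1$. Then $\|g_2\|_\infty\le\vartheta\sqrt\delta$ and $\|g_1^{(k)}\|_\infty\lesssim(\vartheta\sqrt\delta)^{1-k}$ for $1\le k\le4$.

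\textit{Step 1: the part $g_2$.} We have
\[
\big|\E[g_2'''(\tilde Y^i(t))\mid\mc G_i]\big|\lesssim(1+\eta_i)^2\big(\vartheta/\delta+\delta^{-1/2}\big).
\]
If $t_{i+1}\le t-\delta/2$, this follows from the second bound in Lemma \ref{gauss}(iii). Otherwise $\eta_i>\delta/(2\eps^2)$, and $|g_2'''|\lesssim\eps^{-2}\lesssim\eta_i^2\eps^2/\delta^2\le\eta_i^2\vartheta/\delta$. By \eqref{cond}, the contribution of $g_2$ is acceptable.

\textit{Step 2: a predictable coefficient.} Put $M_i=\E[g_1'''(Y^i(t))\mid\mc G_{i-1}]$. For $t_i\in J_\delta$, Lemma \ref{gauss}(iii) gives $|M_i|\lesssim1/\delta$. Note that $M_i$ is the average over $\gamma_i$ of $\E[g_1'''(\tilde Y^i(t))\mid\mc G_i]$ for $\theta=(0,1,0)$. By Remark \ref{wp} and \eqref{cond}, for every $\theta$ and in every conditional $L^q$ norm given $\mc G_{i-1}$,
\begin{equation}\label{freeze}
\E[g_1'''(\tilde Y^i(t))\mid\mc G_i]-M_i=\mc O\big(\eps(\vartheta\sqrt\delta)^{-3}\big)=\mc O(\vartheta/\delta).
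\end{equation}
So we may replace $g_1'''(\tilde Y^i(t))$ by $M_i$.

\textit{Step 3: the third moment.} Compare the vector $(\eps\xi_i(t),\gamma_i(t),\gamma_i'(t))$ with
\[
\big(\eps(1-\eta_i),\ \sigma(B_{t_{i+1}}-B_{t_i}),\ \sigma(B'_{t_{i+1}}-B'_{t_i})\big).
\]
The first components differ by $\mc O(\eps F(2\delta)^{1/3})$ in conditional $L^3$. Given $\eta_i$, the other two differences are centred Gaussian with variance $\lesssim\eps^2\eta_i(F(2\delta)+\1_{\{\eta_i>\delta/\eps^2\}})$. The second vector, divided by $\eps$, has a fixed law and is independent of $\mc G_{i-1}$. Hence
\[
\E[\Pi_i\mid\mc G_{i-1}]=\eps^3\big(\mu+\mc O(\delta^{1/6}+\eps^2/\delta)\big)
\]
for a bounded constant $\mu$. The resulting error is acceptable. It remains to bound $\eps^3|\E\sum_{t_i\in J_\delta}M_i|$.

\textit{Step 4: passage to a time average.} Since $\eta_i$ has mean one and is independent of $\mc G_{i-1}$, we may replace $M_i$ by $\eta_iM_i$. By \eqref{freeze} with $\theta=(1,0,0)$, we may then replace it by $\eta_iM_{i+1}$. As $I(y)=i+1$ for $y\in(t_i,t_{i+1}]$,
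\[
\sum_{t_i\in J_\delta}\eta_iM_{i+1}=\eps^{-2}\int_{t_{I(s_1)}}^{t_{I(s_2)}}M_{I(y)}\,\dee y .
\]
Changing the limits of integration to $s_1$ and $s_2$ changes the mean by $\mc O(\|g_1'''\|_\infty)$. After multiplication by $\eps^3$ this is $\mc O(\eps\vartheta)$. Finally, $\E M_{I(y)}=\E g_1'''(Y^{(y)}(t))$. The definition of $D$ and Lemma \ref{gauss}(iii) for $Y^{(0)}$ give
\[
|\E M_{I(y)}|\lesssim D(\vartheta\sqrt\delta)^{-3}+\frac1{1\wedge t}\le\frac\vartheta\delta+\frac1{1\wedge t}.
\]
Integrating over $[s_1,s_2)$ and multiplying by $\eps$ proves \eqref{goal}.
\end{proof}

\end{document}
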